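\documentclass[runningheads,envcountsame,envcountsect]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}
\newlist{enum}{enumerate}{1}
\setlist[enum]{label=(\roman*),noitemsep}

\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\At}{\mathbb{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sz}[1]{\lVert #1\rVert}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\push}{{\downarrow}}
\newcommand{\pop}{{\uparrow}}

\title{\texorpdfstring{$m$}{m}-Complete Test Suites for Automata
in Monoidal Closed Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A test suite is $m$-complete if it exposes every faulty implementation of size
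at most $m$. Kocsis and Rot generalized the classical W-method to automata in
monoidal closed categories. Their completeness theorem assumes that the tests
reach all reachable states of the unknown implementation.

We prove $m$-completeness at this level of generality. If the category has
equalizers, then the W test suite of order $k$ for a minimal specification of
size $n$ is $(n+k)$-complete; without equalizers this can fail. For weighted
automata over an algebraically closed field, we determine the exact worst-case
number of tests needed, and the W-method attains it. For nominal automata we
obtain matching bounds of $m^{m+o(m)}$ orbits of tests, where $m=n+k$. For
weights in commutative $\Q$-algebras, the order needed to handle $k$ extra
states is exactly the Nagata--Higman index, which is quadratic in $k$.
\end{abstract}

\section{Introduction}

\emph{Conformance testing} asks whether a black-box implementation behaves like
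a given specification automaton. Finitely many tests cannot settle this for all
implementations~\cite{Moore}. One therefore bounds the size of the
implementation by a number $m$ and asks for an \emph{$m$-complete} test suite,
which detects every fault within this bound. The W-method of Vasilevskii and
Chow~\cite{Chow,Vas} provides one. If the specification is a minimal
deterministic finite automaton (DFA) with $n$ states, the words in $P$ reach its
states, and the words in $W$ separate them, then
$P\cdot\Sigma^{\le k+1}\cdot W$ is $(n+k)$-complete. Vasilevskii also proved a
worst-case lower bound of the same order of magnitude.

Kocsis and Rot~\cite{KR} lifted the construction to automata in monoidal closed
categories, which include weighted and nominal automata. Their main theorem
assumes a \emph{weak state cover for the implementation}. In the classical
proof, such a cover is derived from the bound on the number of states. They
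leave this step out of the categorical theory, as it requires a notion of size.

Our main contribution is the full $(n+k)$-completeness theorem in their setting
(Theorem~\ref{thm:main}). Nothing is assumed about the implementation except a
bound on its size. Size can be any measure satisfying two axioms, and every
category has such a measure. The only additional assumption on the category is
that it has equalizers, and we show that this cannot be dropped. We also
strengthen the theorem of~\cite{KR} under its original assumptions on the
category, by removing minimality and weakening the notion of cover
(Theorem~\ref{thm:closed}).

We then determine how good the resulting test suites are.
\begin{itemize}
\item For weighted automata over a field and $\sigma$ letters, the W-method
gives an $(n+k)$-complete test suite with exactly
\begin{equation}\label{eq:N}
 N(n,k)=n+\bigl((\sigma-1)n+1\bigr)
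 \Bigl(n\sigma^k+\sum_{i=0}^{k-1}\sigma^i\Bigr)
\end{equation}
words. In the worst case, no method saves more than $n-1$ words, and over an
algebraically closed field no method saves even one (Theorem~\ref{thm:waopt}).
\item Over commutative rings, order $k$ does not always suffice for $k$ extra
states. The optimal order for $\Q$-algebras is the Nagata--Higman index
$d(k)=\Theta(k^2)$. A polynomial order suffices for every commutative ring
(Theorem~\ref{thm:ring}).
\item For deterministic nominal automata, order $k$ handles $k$ extra orbits,
with no assumption on the number of registers. Over an alphabet of tagged atoms,
the worst-case number of orbits of tests is $m^{m+o(m)}$ for $m=n+k$, both for
the W-method and for the best possible method (Theorem~\ref{thm:nomopt}).
\end{itemize}

\paragraph{Related work.}
Kocsis, Koenders, Moerman, and Rot~\cite{KKMR} extend~\cite{KR} to strong
functors and effectful automata, including automata weighted over $\Z$. Their
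general completeness theorem again assumes a cover of the implementation;
Remark~\ref{rem:functor} transfers our theorem to their setting. Vaandrager and
Melse~\cite{VM} study fault domains defined by such covers for Mealy machines.
These are in general incomparable with fault domains defined by size.

Our proof abstracts the counting argument of~\cite{Chow,Vas}. Chains of
subobjects are also used to prove termination of categorical learning
algorithms~\cite{CPS,US}. For weighted automata over a field, dimension arguments
and prefix-closed bases go back to Sch\"utzenberger, and the case $k=0$ of our
upper bound is classical realization theory~\cite{BR}. Our faulty
implementations are variants of combination locks~\cite{Moore,Vas}. For rings we
use known results on nil algebras and matrix invariants~\cite{Domokos,Drensky}.
Our bound on nominal characterization sets adapts the query analysis
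of~\cite{MSSKS}.

\paragraph{Outline.}
Section~\ref{sec:overview} explains the ideas, and Section~\ref{sec:wla} recalls
the setting. The general results are in Section~\ref{sec:tests}, their instances
and the lower bounds in Section~\ref{sec:app}, and open problems in
Section~\ref{sec:concl}. The longer proofs are in the appendix.

\paragraph{Notation.}
Composition is written $gf$, tupling $\langle f,g\rangle$, and cotupling
$[f,g]$. Coproduct injections are denoted by $\kappa_i$. A mono is
\emph{regular} if it is an equalizer. The length of a word $x$ is $|x|$.

\section{Overview}\label{sec:overview}

\paragraph{Counting States.}
Let $\Sp$ be a minimal DFA with $n$ states. Let $P$ and $W$ be sets of words,
both containing $\eps$, such that $P$ reaches all states and $W$ separates them.
Suppose that a DFA $\Mm$ with at most $n+k$ states agrees with $\Sp$ on
\[ T^k_{P,W}=P\cdot\Sigma^{\le k+1}\cdot W. \]
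Run the two automata in parallel, and let $E$ be the set of pairs of states
that agree on $W$. Each state of $\Mm$ occurs in at most one such pair, so $E$
has at most $n+k$ elements. Let $R_h$ be the set of pairs reached by
$P\cdot\Sigma^{\le h}$. The tests show that
\[ R_0\subseteq R_1\subseteq\dots\subseteq R_{k+1}\subseteq E, \]
and $R_0$ has at least $n$ elements. Hence $R_h=R_{h+1}$ for some $h\le k$.
This set is closed under transitions. All reachable pairs therefore lie in $E$,
and the automata are equivalent.

\paragraph{Generalizing the Argument.}
In this form, the argument never chooses access sequences for the states of
$\Mm$. That matters, because such a choice need not be a morphism
(Example~\ref{ex:closed}). The object $E$ is an equalizer, and the $R_h$ are
images. We do not have to assume that images exist: inside an object of finite
size, they can be built from finitely many equalizers.

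\paragraph{Lower Bounds.}
The \emph{difference set} of an implementation consists of the words on which it
disagrees with the specification. A complete test suite must meet every nonempty
difference set, so we look for many disjoint ones. For example, take the
weighted automaton $q_0\xrightarrow{a}q_1$ over $\{a,b\}$, with $q_0$ initial and
$q_1$ final. For $P=W=\{\eps,a\}$ we have
\[ T^0_{P,W}=\{\eps,\ a,\ aa,\ aaa,\ b,\ ab,\ ba,\ aba\}. \]
The four ways of adding one $b$-transition have the disjoint difference sets
$\{b\}$, $ab^+$, $b^+a$, and $a(ba)^+$. So any $2$-complete test suite needs four
words containing $b$, however long its words may be.

\section{Words, Languages, and Automata}\label{sec:wla}

We keep the assumptions of~\cite{KR}. Thus $(\Cc,\otimes,I)$ is a monoidal
category with adjunctions $-\otimes X\dashv[X,-]$. It has binary products and
countable coproducts, and each $X\otimes-$ preserves countable coproducts. We fix
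an alphabet object $\Sigma$ and an output object $O$. Associators and unitors are
suppressed, as the coherence theorem permits.

\subsection{Words}

The object of words is $\Sigma^*=\sum_{i\in\N}\Sigma^i$, where $\Sigma^i$ is the
$i$-th tensor power. It is a monoid with unit $\kappa_0$, whose multiplication
$\mu$ is determined by $\mu(\kappa_i\otimes\kappa_j)=\kappa_{i+j}$. For morphisms
$u,v$ into $\Sigma^*$, put $u\cdot v=\mu(u\otimes v)$. We write
$j_h\colon\Sigma^{\le h}=\sum_{i\le h}\Sigma^i\to\Sigma^*$ for the canonical
map. A morphism into $\Sigma^*$ \emph{contains the empty word} if $\kappa_0$
factors through it.

\subsection{Automata and Languages}

An \emph{automaton} $\Aa$ consists of an object $Q$ and morphisms
$i\colon I\to Q$, $\delta\colon Q\otimes\Sigma\to Q$, and $f\colon Q\to O$.
Iterating $\delta$ gives a right monoid action
$\delta^*\colon Q\otimes\Sigma^*\to Q$. For $x\colon Z\to Q$ and
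$u\colon U\to\Sigma^*$, put $x\cdot u=\delta^*(x\otimes u)$. Then
$x\cdot\kappa_0=x$ and $(x\cdot u)\cdot v=x\cdot(u\cdot v)$.

The \emph{reachability map} is $r_\Aa=i\cdot1_{\Sigma^*}\colon\Sigma^*\to Q$. It
satisfies $r_\Aa(u\cdot v)=(r_\Aa u)\cdot v$. The object $\Sigma^*$ is the initial
algebra of $I+(-\otimes\Sigma)$, and $r_\Aa$ is the unique homomorphism to
$(Q,[i,\delta])$; see~\cite[Section~3]{KR}. The \emph{language} of $\Aa$ is
$L_\Aa=fr_\Aa$. Automata with the same language are \emph{equivalent}.

\begin{definition}
For $u\colon U\to\Sigma^*$, let $o^u_\Aa\colon Q\to[U,O]$ be the adjunct of
$f(1_Q\cdot u)$. Given automata $\Aa,\Aa'$ and morphisms $x\colon Z\to Q$,
$y\colon Z\to Q'$, write $x\sim_u y$ if $o^u_\Aa x=o^u_{\Aa'}y$, or equivalently
$f(x\cdot u)=f'(y\cdot u)$. For $u=1_{\Sigma^*}$ we write $x\sim y$. The automaton
$\Aa$ is \emph{minimal} if $x\sim y$ implies $x=y$ for all $x,y\colon Z\to Q$.
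\end{definition}

\begin{lemma}\label{lem:calc}
\begin{enum}
\item If $x\sim_u y$, then $xz\sim_u yz$. The converse holds if $z$ is epi.
\item If $x\sim_u y$ and $v$ factors through $u$, then $x\sim_v y$.
\item $x\sim_{u\cdot v}y$ if and only if $x\cdot u\sim_v y\cdot u$.
\item $x\sim y$ if and only if $x\sim_{\kappa_i}y$ for all $i\in\N$.
\item $L_\Aa(p\cdot j_h\cdot w)=L_{\Aa'}(p\cdot j_h\cdot w)$ if and only if
$r_\Aa(p\cdot\kappa_i)\sim_w r_{\Aa'}(p\cdot\kappa_i)$ for all $i\le h$.
\end{enum}
\end{lemma}
\begin{proof}
Part (i) follows from the first description of $\sim_u$. Parts (ii) and (iii)
follow from the second description and the action law. For (iv) and (v), use in
addition that tensoring on either side preserves countable coproducts. \qed
\end{proof}

\section{Test Suites and \texorpdfstring{$m$}{m}-Completeness of the W-method}
\label{sec:tests}

The specification $\Sp$ and the implementation $\Mm$ have state objects $S$ and
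$M$. We first recall the terminology of~\cite{KR}.

\begin{definition}
\begin{enum}
\item A \emph{test suite} is a morphism $t$ into $\Sigma^*$. The automata $\Sp$
and $\Mm$ \emph{agree on} $t$ if $L_\Sp t=L_\Mm t$.
\item A \emph{state cover} for $\Sp$ is a morphism $p\colon P\to\Sigma^*$ that
contains the empty word and for which $r_\Sp p$ is a split epi.
\item A \emph{characterization morphism} for $\Sp$ is a morphism
$w\colon W\to\Sigma^*$ that contains the empty word and for which $x\sim_w y$
implies $x\sim y$, for all $x,y\colon Z\to S$.
\item The \emph{W test suite of order $k$} is $t^k_{p,w}=p\cdot j_{k+1}\cdot w$.
\end{enum}
\end{definition}

\subsection{Closed Morphisms}

\begin{definition}
A morphism $c\colon C\to\Sigma^*$ containing the empty word is \emph{closed} for
$\Mm$ if there are an epi $e\colon D\to C\otimes\Sigma$ and a morphism
$g\colon D\to C$ with $r_\Mm cg=r_\Mm(c\cdot\kappa_1)e$.
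\end{definition}

A \emph{weak state cover} in the sense of~\cite{KR} is the case where $e$ is the
identity. The main theorem of~\cite{KR} is the next theorem restricted to this
case and to minimal $\Sp$.

\begin{theorem}\label{thm:closed}
Let $c$ be closed for $\Mm$, and let $w$ be a characterization morphism for
$\Sp$. If $\Sp$ and $\Mm$ agree on $c\cdot j_1\cdot w$, then they are equivalent.
\end{theorem}

\begin{example}\label{ex:closed}
In nominal sets, $c$ is closed whenever it contains the empty word and $r_\Mm c$
is surjective: take for $D$ the pullback of $r_\Mm c$ and
$r_\Mm(c\cdot\kappa_1)$. It need not be a weak state cover. Let the alphabet be
the set $\At$ of atoms, let $\Mm$ record whether the input has length $0$, $1$,
or more, and let $C=\{\eps\}\cup\At\cup\{ab\mid a\ne b\}$. A weak state cover
would have to send $(a,a)\in C\times\At$ to a word with two distinct atoms. No
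equivariant map does so.
\end{example}

\subsection{Size and the Main Theorem}

\begin{definition}
A \emph{size function} on $\Cc$ assigns to each object $X$ a value
$\sz X\in\N\cup\{\infty\}$ such that
\begin{enum}
\item $\sz X\le\sz Y$ whenever there is a mono $X\to Y$, and
\item every regular mono $X\to Y$ with $\sz X=\sz Y<\infty$ is invertible.
\end{enum}
The \emph{rank} $\rk(g)$ of a morphism $g$ is the least size of an object through
which $g$ factors. A test suite $t$ is \emph{$m$-complete} for $\Sp$ if every
automaton $\Mm$ with $\sz M\le m$ that agrees with $\Sp$ on $t$ is equivalent
to $\Sp$.
\end{definition}

\begin{example}\label{ex:size}
Every category has a size function: let $\sz X$ be the supremum of the lengths
$\ell$ of chains $X_0\to\dots\to X_\ell=X$ of non-invertible monos. This gives
cardinality for sets, dimension for vector spaces, composition length for
modules, and the number of orbits for nominal sets. Cardinality is also a size
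function on posets, where regular monos are order embeddings, and on the algebras
of any monad on sets.
\end{example}

Our main theorem replaces the cover of the implementation by a size bound.

\begin{theorem}\label{thm:main}
Suppose that $\Cc$ has equalizers, and fix a size function. Let $\Sp$ be a
minimal automaton with characterization morphism $w$. Let $p\colon P\to\Sigma^*$
contain the empty word, and suppose that $n=\rk(r_\Sp p)$ is finite. Then
$t^k_{p,w}$ is $(n+k)$-complete for $\Sp$, for every $k\in\N$.
\end{theorem}

\begin{corollary}\label{cor:main}
Suppose that $\Cc$ has equalizers. Let $\Sp$ be minimal with $\sz S=n<\infty$,
state cover $p$, and characterization morphism $w$. Then $t^k_{p,w}$ is
$(n+k)$-complete for $\Sp$, for every $k\in\N$.
\end{corollary}
\begin{proof}
If the split epi $r_\Sp p$ factors through $X$, then $S$ is a retract of $X$, so
$\sz S\le\sz X$. Hence $\rk(r_\Sp p)=n$. \qed
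\end{proof}

For the concrete size functions of Example~\ref{ex:size}, surjections do not
increase size. There, $\rk(r_\Sp p)=\sz S$ as soon as $r_\Sp p$ is surjective, and
no splitting is needed.

\begin{proposition}\label{prop:rel}
Corollary~\ref{cor:main} is false without the assumption of equalizers.
\end{proposition}
\begin{proof}
The category of sets and relations, with the cartesian product of sets as tensor,
satisfies the assumptions of Section~\ref{sec:wla}. A monic relation $X\to Y$
acts injectively on subsets. Comparing $X$ with $X\setminus\{x\}$ shows that each
$x$ is related to some element of $Y$ that is related to no other element of $X$.
So $|X|\le|Y|$, and if these numbers are equal and finite, the relation is a
bijection. Thus cardinality is a size function.

For $\Sigma=O=1$, automata are non-deterministic automata over one letter $a$.
Let $\Sp$ have one state and accept every word, and take $p=w=\kappa_0$. Let $\Mm$
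be the disjoint union of cycles of lengths $3$ and $4$. In each cycle, the first
state is initial and all states but the last are final. Then $\Mm$ has $1+6$
states, and the shortest word it rejects is $a^{11}$. The tests in $t^6_{p,w}$
have length at most $7$. \qed
\end{proof}

\section{Applications}\label{sec:app}

All categories in this section have equalizers. As in~\cite[Section~5]{KR}, we
identify a set of words with the corresponding morphism into $\Sigma^*$. Agreement
on $t^k_{p,w}$ then means agreement on the set $T^k_{P,W}$.

\subsection{DFAs, Moore Machines, Mealy Machines, and Ordered Automata}

In the category of sets, Corollary~\ref{cor:main} is the theorem of Vasilevskii and
Chow. The choice of $O$ gives DFAs, Moore machines, or Mealy machines. Ordered
automata usually have no state covers, as observed in~\cite{KR}.
Theorem~\ref{thm:main} still applies with $n$ the number of states, provided that
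$P$ reaches every state.

\subsection{Weighted Automata}

Fix a nonzero commutative ring $R$ and an alphabet $\Sigma$ of $\sigma\ge1$
letters. A \emph{weighted automaton} (WA) with $n$ states consists of vectors
$s_0,f\in R^n$ and $n\times n$ matrices $M_a$ for $a\in\Sigma$. Put $M_\eps=1$ and
$M_{xa}=M_aM_x$. A word $x$ reaches $r(x)=M_xs_0$ and has weight $f^tM_xs_0$. A WA
is an automaton in the category of $R$-modules. Test suites are sets of words.

Let $\Sp$ have $n\ge1$ states. A \emph{test basis} for $\Sp$ is a pair $(P,W)$ of
finite sets of words, both containing $\eps$, such that the vectors $r_\Sp(x)$ for
$x\in P$ span $R^n$ and the map
\[ o_\Sp\colon R^n\to R^W,\qquad s\mapsto(f^tM_ys)_{y\in W} \]
is injective. This says that $P$ is a state cover and that $\Sp$ is minimal with
characterization set $W$. Over a field, a test basis exists exactly when $\Sp$ is
minimal and \emph{reachable}, meaning that the vectors $r_\Sp(x)$ span $R^n$.
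Corollary~\ref{cor:main}, with dimension as size, gives the following.

\begin{corollary}\label{cor:field}
If $R$ is a field and $(P,W)$ is a test basis for $\Sp$, then $T^k_{P,W}$ is
$(n+k)$-complete for $\Sp$.
\end{corollary}

Fix a letter $a$. Let $\Sp_n$ be the chain
$q_0\xrightarrow{a}\cdots\xrightarrow{a}q_{n-1}$ with initial state $q_0$, final
state $q_{n-1}$, and weights $1$. It gives weight $1$ to $a^{n-1}$ and weight $0$
to all other words. Its \emph{standard} test basis is
$P=W=\{\eps,a,\dots,a^{n-1}\}$. Recall $N(n,k)$ from~\eqref{eq:N}.

\begin{theorem}\label{thm:waopt}
Let $R$ be a field, $n\ge1$, and $k\ge0$.
\begin{enum}
\item Every reachable minimal WA with $n$ states has a test basis for which
$T^k_{P,W}$ has exactly $N(n,k)$ words.
\item Every $(n+k)$-complete test suite for $\Sp_n$ has at least $N(n,k)-n+1$
words. If $R$ is algebraically closed, it has at least $N(n,k)$ words.
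\end{enum}
\end{theorem}

Over a general ring, the number of states is no longer the length of the state
space. We still call a test suite \emph{$m$-complete} if it is complete for all
WAs with at most $m$ states, and we ask which order is needed.

The \emph{Nagata--Higman index} $d(k)$ is the least $d$ such that every
non-unital associative $\Q$-algebra satisfying the identity $x^k=0$ satisfies
$x_1\cdots x_d=0$. We put $d(0)=0$. Kuzmin and Razmyslov proved
\[ k(k+1)/2\le d(k)\le k^2, \]
and $d(1),\dots,d(4)$ are $1,3,6,10$; see~\cite[Section~2]{Drensky}. A recent
preprint~\cite{Goel} lowers the upper bound to $k^2-2$ for $k\ge3$.

\begin{theorem}\label{thm:ring}
Let $\Sp$ be a WA over $R$ with $n$ states and test basis $(P,W)$. Then
$T^h_{P,W}$ is $(n+k)$-complete for $\Sp$ in each of the following cases:
\begin{enum}
\item $R$ has no nonzero nilpotents (for example, $R=\Z$) and $h=k$;
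\item $R$ is a $\Q$-algebra and $h=d(k)$;
\item $R$ is arbitrary and $h=(\sigma+2)k^4$.
\end{enum}
The order in \textup{(ii)} is optimal. For all $n,k\ge1$, there are a commutative
$\Q$-algebra and a finite alphabet over which $T^{d(k)-1}_{P,W}$ is not
$(n+k)$-complete for $\Sp_n$ with its standard test basis.
\end{theorem}

In particular, for every $k\ge2$, order $k$ fails over some commutative ring.

\subsection{Nominal Automata}

Let $\At$ be a countably infinite set of atoms, and let $\Sigma$ be an orbit-finite
nominal set. A \emph{deterministic nominal automaton} (DNA)~\cite{BKL} is an
automaton in the category of nominal sets with $O=2$ and an orbit-finite state
space. Its size is the number of orbits of states. Test suites are equivariant
sets of words, and we count their orbits too, since one word per orbit has to be
executed. A \emph{test basis} for $\Sp$ is a pair $(P,W)$ of equivariant sets
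containing $\eps$ such that $P$ reaches every state and $W$ separates any two
distinct states. Theorem~\ref{thm:main} gives the following.

\begin{corollary}\label{cor:nom}
If $\Sp$ is a DNA with $n$ orbits and test basis $(P,W)$, then $T^k_{P,W}$ is
complete for $\Sp$ with respect to all DNAs with at most $n+k$ orbits.
\end{corollary}

Unlike for DFAs and WAs, polynomially many tests do not suffice, even for $k=0$.

\begin{theorem}\label{thm:nomopt}
Let $\Sigma=\{\push,\pop\}\times\At$, $n\ge3$, $k\ge0$, and $m=n+k$.
\begin{enum}
\item Every reachable minimal DNA with $n$ orbits has a test basis for which
$T^k_{P,W}$ has at most $m^m2^{O(m)}$ orbits.
\item There is a reachable minimal DNA with $n$ orbits for which every
$m$-complete test suite has at least $(n-2)!$ orbits, and at least
$m^m2^{-O(m\log\log m)}$ orbits.
\item For $k\ge1$, this DNA has a test basis for which $T^{k-1}_{P,W}$ is not
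$m$-complete.
\end{enum}
The implied constants are absolute.
\end{theorem}

\section{Conclusion and Future Work}\label{sec:conclusion}

We proved that the categorical W-method is $(n+k)$-complete whenever equalizers
exist. Its worst-case number of tests is exactly optimal for weighted automata over
algebraically closed fields, and has the optimal exponent for nominal automata
over tagged atoms.

Some quantitative questions remain open. Over fields that are not algebraically
closed, our two bounds differ by $n-1$. Over rings that do not contain $\Q$, we do
not know whether order $O(k^2)$ suffices. We have also not determined $d(k)$ itself.
By Theorem~\ref{thm:ring}, Kuzmin's conjecture $d(k)=k(k+1)/2$ is equivalent to the
$(n+k)$-completeness of the W-method of order $k(k+1)/2$ over all commutative
$\Q$-algebras.

\appendix

\section{Proofs for Section~\ref{sec:tests}}

\subsection{Proof of Theorem~\ref{thm:closed}}

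We use Lemma~\ref{lem:calc} throughout. Put $x=r_\Sp c$ and $y=r_\Mm c$. Agreement
gives $x\sim_w y$ and $x\cdot\kappa_1\sim_w y\cdot\kappa_1$. Closedness gives
$yg=(y\cdot\kappa_1)e$. Hence
\[ xg\sim_w yg=(y\cdot\kappa_1)e\sim_w(x\cdot\kappa_1)e. \]
As $w$ is a characterization morphism, $xg\sim(x\cdot\kappa_1)e$.

We show $x\sim_{\kappa_i}y$ by induction on $i$. The case $i=0$ holds because
$x\sim_w y$ and $w$ contains the empty word. If $x\sim_{\kappa_i}y$, then
\[ (x\cdot\kappa_1)e\sim_{\kappa_i}xg\sim_{\kappa_i}yg=(y\cdot\kappa_1)e. \]
Cancelling the epi $e$ gives $x\cdot\kappa_1\sim_{\kappa_i}y\cdot\kappa_1$, that
is, $x\sim_{\kappa_{i+1}}y$.

Thus $x\sim y$. Since $c$ contains the empty word, $i_\Sp\sim i_\Mm$, which says
that $L_\Sp=L_\Mm$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Assume that $\Cc$ has equalizers, and fix a size function. A mono $m$ is
\emph{strong} if, whenever $mu=ve$ with $e$ epi, $v$ factors through $m$. We use the
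following elementary facts. Regular monos are strong, and strong monos compose. If
$m'$ is a mono and $m'm$ is a strong mono, then $m$ is a strong mono. A strong mono
that is epi is invertible.

\begin{lemma}\label{lem:fact}
Let $g\colon X\to Y$ be a morphism with $\sz Y<\infty$.
\begin{enum}
\item $g$ factors as an epi followed by a strong mono.
\item If $g$ is a strong mono and $\sz X=\sz Y$, then $g$ is invertible.
\end{enum}
\end{lemma}
\begin{proof}
Both claims are clear if $g$ is epi. Otherwise, $g$ equalizes two distinct
morphisms, so it factors through their equalizer $Y'\to Y$. This equalizer is not
invertible, so $\sz{Y'}<\sz Y$. Now (i) follows by induction on $\sz Y$. In (ii)
this case cannot occur, since $X\to Y'$ would be a mono and hence
$\sz X\le\sz{Y'}<\sz Y$. \qed
\end{proof}

\begin{lemma}\label{lem:chain}
Let $F\colon\Cc\to\Cc$ preserve epis, let $\alpha\colon FA\to A$ be an algebra, and
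let $\iota\colon E\to A$ be a strong mono with $\sz E<\infty$. Given
$g_0\colon C_0\to A$, define
\[ C_{h+1}=C_h+FC_h,\qquad g_{h+1}=[g_h,\ \alpha\,Fg_h]. \]
Suppose that $g_{k+1}$ factors through $\iota$ and that $\sz E\le\rk(g_0)+k$. Then
$g_0$ factors through a subalgebra of $A$ that is contained in $E$.
\end{lemma}
\begin{proof}
For $h\le k+1$, the map $g_h$ factors through $g_{k+1}$ and hence through $\iota$.
By Lemma~\ref{lem:fact}(i), $g_h=m_he_h$ for an epi $e_h\colon C_h\to R_h$ and a
strong mono $m_h\colon R_h\to A$ that factors through $\iota$.

Let $h\le k$. As $m_he_h$ factors through the strong mono $m_{h+1}$, we have
$m_h=m_{h+1}u_h$ for some $u_h$, which is again a strong mono. Therefore
\[ \rk(g_0)\le\sz{R_0}\le\dots\le\sz{R_{k+1}}\le\sz E\le\rk(g_0)+k. \]
So $\sz{R_h}=\sz{R_{h+1}}$ for some $h\le k$, and $u_h$ is invertible by
Lemma~\ref{lem:fact}(ii).

The map $(\alpha\,Fm_h)\,Fe_h=\alpha\,Fg_h$ factors through $g_{h+1}$, hence through
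$m_{h+1}$, and hence through $m_h$. Since $Fe_h$ is epi and $m_h$ is strong,
$\alpha\,Fm_h=m_h\beta$ for some $\beta\colon FR_h\to R_h$. Thus $(R_h,\beta)$ is the
required subalgebra. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Suppose that $\sz M\le n+k$ and that $\Sp$ and $\Mm$ agree on $t^k_{p,w}$. The
functor $F=-\otimes\Sigma$ is a left adjoint, so it preserves epis. Let
$A=S\times M$ be the product of the $F$-algebras $S$ and $M$, and put
$\rho=\langle r_\Sp,r_\Mm\rangle$. Let $\iota=\langle x,y\rangle\colon E\to A$ be
the equalizer of $o^w_\Sp\pi_1$ and $o^w_\Mm\pi_2$. A morphism
$\langle x',y'\rangle$ factors through $\iota$ exactly when $x'\sim_w y'$.

We claim that $y$ is a mono. If $yz=yz'$, then $xz\sim_w yz=yz'\sim_w xz'$. Since $w$
is a characterization morphism and $\Sp$ is minimal, $xz=xz'$. So
$\iota z=\iota z'$, and $z=z'$. It follows that $\sz E\le\sz M\le n+k$.

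Take $g_0=\rho p$. Since $\pi_1g_0=r_\Sp p$, we have $\rk(g_0)\ge n$. The morphisms
of Lemma~\ref{lem:chain} are $g_h=\rho c_h$, where $c_0=p$ and
$c_{h+1}=[c_h,c_h\cdot\kappa_1]$. By induction, $C_h$ is a finite coproduct of
objects $P\otimes\Sigma^i$ with $i\le h$, on which $c_h$ restricts to
$p\cdot\kappa_i$. By agreement and Lemma~\ref{lem:calc}(v), $g_{k+1}$ factors
through $\iota$.

Lemma~\ref{lem:chain} gives a subalgebra of $A$, contained in $E$, through which
$g_0$ factors. As $p$ contains the empty word, $\langle i_\Sp,i_\Mm\rangle$ factors
through it too. So it is a subalgebra for $I+(-\otimes\Sigma)$, and by initiality
$\rho$ factors through it. Hence $r_\Sp\sim_w r_\Mm$. As $w$ contains the empty word,
$r_\Sp\sim_{\kappa_0}r_\Mm$, that is, $L_\Sp=L_\Mm$. \qed
\end{proof}

\begin{remark}\label{rem:functor}
In~\cite[Section~3]{KKMR}, transitions are given by a strong functor $F$, and a free
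$F$-algebra with structure map $\zeta$ replaces $\Sigma^*$. The test suite is
defined there as $c_{k+1}\cdot w$, where $c_0=p$ and
$c_{h+1}=[c_h,\zeta\,Fc_h]$. Again $g_h=\rho c_h$, and agreement on the test suite
says, after currying, that $g_{k+1}$ factors through $\iota$. The proof above
therefore gives Theorem~\ref{thm:main} in that setting, provided that $F$ preserves
epis and $\Cc$ has binary products and equalizers.
\end{remark}

\section{Details and Proofs for Section~\ref{sec:app}}

\subsection{Proof of Theorem~\ref{thm:waopt}}

\paragraph{The upper bound.}
Choose a maximal prefix-closed set $P$ for which the vectors $r_\Sp(x)$, $x\in P$,
are linearly independent. By maximality, their span contains $s_0$ and is invariant
under all $M_a$. By reachability it is $R^n$, so $|P|=n$. The same argument for the
rows $f^tM_y$, which span the dual space by minimality, gives a suffix-closed set
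$W$ with $|W|=n$. Then $(P,W)$ is a test basis.

The following count applies to any prefix-closed $P$ and suffix-closed $W$ with $n$
elements each. The set $P_h=P\cdot\Sigma^{\le h}$ is prefix-closed. Put
$B_h=P_{h+1}\setminus P_h$. The $\sigma|P_h|$ words of $P_h\cdot\Sigma$ are the
words of $B_h$ and the nonempty words of $P_h$. So $|B_h|=(\sigma-1)|P_h|+1$, and
therefore $|B_{h+1}|=\sigma|B_h|$. This gives
\[ |B_k|=\bigl((\sigma-1)n+1\bigr)\sigma^k,\qquad
   |P_k|=n+\bigl((\sigma-1)n+1\bigr)\sum_{i<k}\sigma^i. \]

Consider a word $xy\notin P_k$ with $x\in P_{k+1}$ and $y\in W$. Its shortest prefix
outside $P_k$ lies in $B_k$. This prefix is at least as long as $x$, since all
proper prefixes of $x$ lie in $P_k$. The rest of the word is a suffix of $y$, so it
lies in $W$. Conversely, for $b\in B_k$, the shortest prefix of $by$ outside $P_k$
is $b$. Hence $T^k_{P,W}$ is the disjoint union of $P_k$ and $B_k\cdot W$, and it
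has $|P_k|+n|B_k|=N(n,k)$ words.

\paragraph{The lower bound.}
Let $T$ be $(n+k)$-complete for $\Sp_n$, and let $T_0$ be the W test suite of order
$k$ for the standard test basis. Call a word \emph{unary} if it lies in $a^*$, and
\emph{mixed} otherwise. Call it \emph{short} if its length is less than $n+k$, and
\emph{long} otherwise. The set $T_0$ has $N(n,k)$ words, of which $2n+k$ are unary.

\smallskip\noindent\emph{Step 1: $T$ has at least $N(n,k)-2n-k$ mixed words.}
To each mixed $z\in T_0$ we assign a WA with at most $n+k$ states. Their difference
sets will be nonempty, pairwise disjoint sets of mixed words. Write $z=a^iva^j$ with
$i,j\le n-1$ and $1\le|v|\le k+1$. Let $\Mm(i,v,j)$ be $\Sp_n$ with an additional
path from $q_i$ to $q_{n-1-j}$, labelled $v$ and with weights $1$. This path needs
$|v|-1\le k$ new states.

Suppose that $z$ is short and $n\ge2$. If $i+j>n-2$, move letters $a$ into $v$ until
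$i+j=n-2$; then $|v|=|z|-n+2\le k+1$. So we may assume $i<n-1-j$. Then $\Mm(i,v,j)$
is acyclic, and its difference set is $\{z\}$. If $z$ is short and $n=1$, take
instead a path labelled $z$ whose first state is initial and whose first and last
states are final. It has at most $k+1$ states and difference set $\{z\}$.

Suppose that $z$ is long. Then $i+j\ge n-1$, so the new path closes a cycle. Write
$z=a^Iua^J$, where $u$ begins and ends with letters other than $a$, and put
$K=I+J-n+1\ge0$. Then
\begin{equation}\label{eq:len}
 |u|\le k+1\le|z|-n+1=|ua^K|.
\end{equation}
For each $t\ge1$, exactly one accepting path of $\Mm(i,v,j)$ uses the new path $t$
times. So the difference set is
\[ D_z=\{a^Iu(a^Ku)^{t-1}a^J\mid t\ge1\}. \]
It consists of long words, so it avoids the singletons above.

Suppose that $D_z$ and $D_{z'}$ share a word, where $z'$ has middle part $u'$. The
shared word determines $I$ and $J$, and hence $K$. So $(ua^K)^t=(u'a^K)^{t'}$ for
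some $t,t'\ge1$. If $|u|<|u'|$, then by~\eqref{eq:len} the word $u'$ is a prefix of
$ua^K$ that is longer than $u$. It would end in $a$, a contradiction. By symmetry
$|u|=|u'|$, so $u=u'$ and $z=z'$.

\smallskip\noindent\emph{Step 2: $T$ contains all $n+k$ short unary words.}
Extend the chain $\Sp_n$ by $a$-transitions through new states
$q_n,\dots,q_{n+k-1}$ of output weight $0$. For $e<n+k$, adding $1$ to the output
weight of $q_e$ gives a WA with difference set $\{a^e\}$.

\smallskip\noindent\emph{Step 3: long unary words.}
For $\gamma=(\gamma_{k+1},\dots,\gamma_{n+k})\in R^n$, add to the extended chain an
$a$-transition of weight $\gamma_l$ from $q_{l-1}$ to $q_0$, for each $l$. The
resulting WA agrees with $\Sp_n$ on all mixed words and all short words. The weight
of a long unary word is a polynomial in $\gamma$ without constant term. If
$\gamma\ne0$ and $l$ is least with $\gamma_l\ne0$, then $a^{n-1+l}$ has weight
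$\gamma_l$, so the WA is faulty.

Hence the polynomials of the long unary words in $T$ have $0$ as their only common
zero in $R^n$. In particular, there is at least one such word. Over an algebraically
closed field, a nonempty zero set of fewer than $n$ polynomials in $n$ variables has
positive dimension. In that case there are at least $n$ such words.

Adding the three counts gives $N(n,k)-n+1$ and $N(n,k)$, respectively. \qed

\subsection{Proof of Theorem~\ref{thm:ring}}

A \emph{generic matrix} is one whose entries are independent indeterminates. We use
three known results.
\begin{enumerate}[label=(K\arabic*),leftmargin=*]
\item (McCoy~\cite{McCoy}.) If a matrix with $n$ columns over $R$ defines an
injective map, then no nonzero element of $R$ annihilates all its $n\times n$ minors.
Every zero divisor of $R[t]$ is annihilated by a nonzero element of $R$.
\item (Domokos~\cite{Domokos}, building on work of Zubkov and of Derksen and Makam.)
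Let $B$ be a non-unital associative algebra with $\sigma$ generators over an infinite
field of positive characteristic. If $B$ satisfies $x^k=0$, then every product of
$(\sigma+2)k^4$ elements of $B$ is zero.
\item (Formanek, Procesi, Razmyslov; see~\cite[Theorem~2.7]{Drensky}.) Over $\Q$, the
algebra of invariants of generic $k\times k$ matrices under simultaneous conjugation
is generated by the traces of products of length at most $d(k)$. For sufficiently
many matrices, this bound is sharp.
\end{enumerate}

\begin{lemma}\label{lem:products}
Let $k\ge1$, and let $R$ and $h$ be as in case \textup{(ii)} or \textup{(iii)} of
Theorem~\ref{thm:ring}. For any $k\times k$ matrices $(D_a)_{a\in\Sigma}$ over $R$,
each product $D_x$ with $|x|=h$ is an $R$-linear combination of products $D_y$ with
$|y|<h$.
\end{lemma}
\begin{proof}
Let $\Omega$ be the polynomial ring over $\Z$ in the entries of generic matrices
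$(X_a)_{a\in\Sigma}$, and let $\mathfrak m$ be the ideal generated by these entries.
Let $A$ be the $\Omega$-span of all products $X_x$, including $X_\eps=1$. The ring
$B=A/\mathfrak mA$ is graded by degree. Its component $B_h$ is generated as an
abelian group by the $X_x$ with $|x|=h$. Its part $B_+$ of positive degree is
generated as a ring by the $X_a$.

Consider a finite sum $Y=\sum_x t_xX_x$ over nonempty words, with new commuting
indeterminates $t_x$. The non-leading coefficients of the characteristic polynomial
of $Y$ lie in $\mathfrak m[t]$. By the Cayley--Hamilton theorem, $Y^k=0$ in $B[t]$.
Hence $B_+\otimes\mathbb F$ satisfies $x^k=0$ for every field $\mathbb F$.

In case (ii), this gives $B_h\otimes\Q=0$. So a nonzero integer multiple of $X_x$
lies in $\mathfrak mA$. In case (iii), (K2) applied over the algebraic closure of
$\mathbb F_p$ gives $B_h/pB_h=0$ for every prime $p$. As $B_h$ is finitely
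generated, $B_h=0$, so $X_x$ itself lies in $\mathfrak mA$.

An element of $\mathfrak mA$ that is homogeneous of degree $h$ is an
$\Omega$-linear combination of products of length less than $h$. Substituting $D_a$
for $X_a$ proves the claim. \qed
\end{proof}

\begin{lemma}\label{lem:sharp}
Let $k\ge1$ and $e=d(k)-1$. Let $\Omega$ be the polynomial ring over $\Q$ in the
entries of generic $k\times k$ matrices $X_1,\dots,X_e$. Then $X_1\cdots X_e$ is not
an $\Omega$-linear combination of shorter products of these matrices.
\end{lemma}
\begin{proof}
This is clear for $e=0$. Otherwise, suppose that
$X_1\cdots X_e=\sum_{|x|<e}c_xX_x$. We may take $c_x$ homogeneous of degree $e-|x|$.
Multiply by a further generic matrix $X_0$, take traces, and apply the Reynolds
operator $\mathcal R$ of the conjugation action. This operator is a
degree-preserving projection onto the invariants and is linear over them. We obtain
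\[ \tr(X_0X_1\cdots X_e)=\sum_{|x|<e}\mathcal R(c_x)\tr(X_0X_x). \]
Each $\mathcal R(c_x)$ is an invariant of degree at most $e$. By (K3), the right-hand
side is therefore a polynomial in traces of products of length at most $e$. By
substitution, the same holds for the trace of every product of length $d(k)$. This
contradicts the sharpness in (K3). \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:ring}]
Let $\Mm$ have at most $n+k$ states and agree with $\Sp$ on $T^h_{P,W}$. By adding
unreachable states, we may assume that it has exactly $n+k$ states.

\smallskip\noindent\emph{Changing the ring.}
Let $\Delta_0,\Delta_1,\dots$ be the $n\times n$ minors of $o_\Sp$. By (K1),
$\Delta=\sum_i\Delta_it^i$ is not a zero divisor in $R[t]$. So $R$ embeds in
$R'=R[t][1/\Delta]$. Over $R'$ the minors generate the unit ideal, so a combination
of the corresponding adjugate matrices gives a left inverse $\lambda$ of $o_\Sp$.
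Thus $(P,W)$ remains a test basis over every nonzero $R'$-algebra.

In case (i), $R'$ has no nonzero nilpotents, so it embeds in a product of fields.
Corollary~\ref{cor:field} gives equivalence over each of them, and hence over $R$.

In the other cases, we use that $R'$ embeds in the product of its localizations at
maximal ideals. We may therefore assume that $R$ is local and that $o_\Sp$ has a left
inverse $\lambda$.

\smallskip\noindent\emph{Cases \textup{(ii)} and \textup{(iii)}.}
Write $M_a$ for the matrices of $\Mm$, and define $o_\Mm\colon R^{n+k}\to R^W$ like
$o_\Sp$. Let $V_i$ be the span of the $r_\Mm(x)$ with $x\in P\cdot\Sigma^{\le i}$. We
claim that $V_{h+1}=V_h$.

Put $\pi=\lambda o_\Mm$. Agreement on $P\cdot W$ gives $\pi r_\Mm(x)=r_\Sp(x)$ for
$x\in P$. So $\pi$ maps $V_0$ onto $R^n$, and it maps some submodule $U\subseteq V_0$
isomorphically onto $R^n$. Then $R^{n+k}=U\oplus K$ with $K=\ker\pi$. Since $R$ is
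local, $K$ is free of rank $k$. If $k=0$, then $V_0=R^n$ and the claim holds.

Let $k\ge1$. We have $V_i=U\oplus K_i$ with $K_i=V_i\cap K$. Let $D_a\colon K\to K$ be
$M_a$ followed by the projection onto $K$. For $i\ge1$ we have
$M_aU\subseteq V_1\subseteq V_i$, and therefore
\[ V_{i+1}=V_i+\sum_aM_aK_i,\qquad K_{i+1}=K_i+\sum_aD_aK_i. \]
Hence $K_{i+1}=\sum_{|x|\le i}D_xK_1$ for all $i\ge0$. Lemma~\ref{lem:products} gives
$K_{h+1}=K_h$, which proves the claim.

So for $x\in P\cdot\Sigma^{\le h}$ and $a\in\Sigma$, some linear combination of words
of $P\cdot\Sigma^{\le h}$ reaches $r_\Mm(xa)$. These choices show that the span of
$P\cdot\Sigma^{\le h}$ is closed for $\Mm$. By Theorem~\ref{thm:closed}, $\Sp$ and
$\Mm$ are equivalent.

\smallskip\noindent\emph{Optimality.}
Take $e$, $\Omega$, and $X_1,\dots,X_e$ as in Lemma~\ref{lem:sharp}. Let $u,v$ be
vectors of $k$ new indeterminates each, and put
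\[ R=\Omega[u,v]\big/\bigl(u^tX_xv : x\in\{1,\dots,e\}^*,\ |x|<e\bigr). \]
Then $u^tX_1\cdots X_ev\ne0$ in $R$. Otherwise, comparing the terms that are bilinear
in $u$ and $v$ would contradict Lemma~\ref{lem:sharp}.

Use the alphabet $\{a,b,c,1,\dots,e\}$. Obtain $\Mm$ from $\Sp_n$ by adding $k$
states, spanning $R^k$, and the following transitions. The letter $b$ sends $q_0$ to
$v\in R^k$. The letter $i$ acts on $R^k$ by $X_i$. The letter $c$ sends $s\in R^k$ to
$(u^ts)q_0$. All other new weights are zero.

The two automata agree on $a^*$. Any other word of nonzero weight in $\Mm$ contains a
factor $bxc$ with $x\in\{1,\dots,e\}^*$ and $u^tX_xv\ne0$. It thus has at least
$e+2=d(k)+1$ letters other than $a$. Words of $T^{d(k)-1}_{P,W}$ have at most $d(k)$
such letters, so $\Mm$ passes all tests. But if $x$ lists $e,\dots,1$ in this order,
then $bxca^{n-1}$ has weight $u^tX_1\cdots X_ev\ne0$ in $\Mm$ and weight $0$ in
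$\Sp_n$. \qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nomopt}}

\paragraph{The upper bound.}
The number of orbits reached by $\Sigma^{\le i}$ grows strictly with $i$ until it is
$n$. So we can take $P=\Sigma^{\le n-1}$, and every state has a support of at most
$n-1$ atoms. Fix a set $D$ of $2n$ atoms, and let $Q_D$ be the set of states supported
by $D$. Every pair of states can be renamed to a pair in $Q_D$. The group $G$ of
permutations of $D$ has $n$ orbits on $Q_D$.

Any two distinct states in $Q_D$ are separated by a word whose atoms lie in $D$. We
show this by induction on the length of a separating word. If its first atom lies
outside $D$, swap that atom throughout the word with an atom of $D$ outside the least
supports of both states. The new word still separates them. After its first letter
both states are again in $Q_D$, and the induction hypothesis applies.

Start with $W=\{\eps\}$. While $W$ fails to separate two distinct states of $Q_D$, add
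the orbit of a separating word over $D$. Each step strictly refines the $G$-invariant
equivalence relation that $W$ induces on $Q_D$. Fix representatives $q_1,\dots,q_n$ of
the $G$-orbits. A strict refinement either increases the number of $G$-orbits of
classes, or replaces the stabilizer of the class of some $q_i$ by a proper subgroup.
Indeed, otherwise the map from new classes to old classes would be bijective. So there
are at most $n+n\log_2|G|=O(n^2\log n)$ steps. At the end, $(P,W)$ is a test basis.

Now $T^k_{P,W}=\Sigma^{\le m}\cdot W$. Each of its orbits contains a word $xy$, where
$y$ is one of the chosen words over $D$, and $x$ uses only $D$ and $m$ further fixed
atoms. There are at most $2(2n+m)\le6m$ choices for each letter of $x$. So the number
of orbits is at most $O(n^2\log n)\,(m+1)(6m)^m=m^m2^{O(m)}$.

\paragraph{The specification.}
Put $\ell=n-2\ge1$. The states of $\Sp$ are a rejecting sink and the stacks of at most
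$\ell$ distinct atoms, with cells numbered from the bottom. The empty stack is initial
and is the only final state. The letter $\push a$ pushes $a$ if the stack is not full
and does not contain $a$. The letter $\pop a$ pops the top atom if it equals $a$. All
other transitions lead to the sink.

This DNA is reachable and has $\ell+2=n$ orbits. Each stack accepts exactly one word
consisting of pops, and this word determines the stack. So $\Sp$ is minimal, and
$P=W=\Sigma^{\le\ell}$ is a test basis.

\paragraph{The faulty implementations.}
Let $\pi$ be a permutation of $\{1,\dots,\ell\}$. Let $\theta$ be an orbit of
$\At^{\ell+1+k}$ whose tuples have distinct entries in the first $\ell+1$ places. The
DNA $\Mm_{\pi,\theta}$ behaves like $\Sp$, with one exception. If the stack
$(a_1,\dots,a_\ell)$ is full and does not contain $b$, then $\push b$ opens a
\emph{detour}. The detour expects letters $\push c_1\cdots\push c_k$ such that
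\[ (a_1,\dots,a_\ell,b,c_1,\dots,c_k)\in\theta, \]
and moves to the sink at the first mismatch. If it succeeds, the new state is the full
stack $(a'_1,\dots,a'_\ell)$ with
\[ a'_{\pi(1)}=b,\qquad a'_{\pi(i+1)}=a_{\pi(i)}\quad(1\le i<\ell). \]
The states inside a detour are the prefixes of lengths $\ell+1,\dots,\ell+k$ of tuples
in $\theta$. They are rejecting and form $k$ orbits. So $\Mm_{\pi,\theta}$ has $m$
orbits.

Its difference set consists of the words accepted by a run with at least one detour.
This set is equivariant. It is nonempty, since one can fill the stack, take a detour,
and empty the stack. All its words have length at least $2\ell+k+1$. For the test basis
above, the words of $T^{k-1}_{P,W}$ have length at most $2\ell+k$. This proves (iii).

\paragraph{The difference sets are disjoint.}
Suppose that $z$ lies in the difference sets of $\Mm_{\pi,\theta}$ and
$\Mm_{\pi',\theta'}$. Neither run visits the sink. So the arrows in $z$ determine the
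stack heights and the positions of the detours, and these are the same in both runs.
The runs coincide until the first detour opens, so that detour shows $\theta=\theta'$.

Call a letter of $z$ an \emph{entry} if it is an ordinary push or opens a detour. Atoms
get onto the stack only through entries, and no entry carries an atom that is currently
on the stack.

Fix a cell $j$, and let $c$ be its content just after the last detour. This atom is read
by the next pop at height $j$, so it is the same in both runs. In both runs, it came from
the last entry carrying $c$ before that pop. Let $t$ be the number of detours opened
after this entry. Each of them moves $c$ from a cell $\pi(s)$ to the cell $\pi(s+1)$ in
the first run, and likewise for $\pi'$ in the second. There are two cases.
\begin{itemize}
\item The entry opens a detour. Then $\pi^{-1}(j)=1+t=\pi'^{-1}(j)$.
\item The entry is an ordinary push into a cell $i$. Then $t\ge1$, and
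$\pi^{-1}(j)=\pi^{-1}(i)+t$ and $\pi'^{-1}(j)=\pi'^{-1}(i)+t$.
\end{itemize}
Induction on $\pi^{-1}(j)$ gives $\pi^{-1}(j)=\pi'^{-1}(j)$ for all $j$. Hence
$\pi=\pi'$.

\paragraph{Counting.}
An $m$-complete test suite thus has at least $\ell!\,\beta$ orbits, where $\beta\ge1$ is
the number of choices for $\theta$. Put $s=\lceil m/\ln m\rceil$. We claim that
$\beta\ge s^{k-s}$. This is trivial if $k<s$. Otherwise, take $c_1,\dots,c_s$ fresh and
distinct, and choose each remaining $c_i$ among them.

Since $m^\ell/\ell!\le\exp(m)$ and $s^s=2^{O(m)}$, we conclude that
\[ \ell!\,\beta\ \ge\ m^{n-2}\exp(-m)\Bigl(\frac m{\ln m}\Bigr)^{k}s^{-s}
   \ \ge\ m^m\,2^{-O(m\log\log m)}. \]
This proves (ii). \qed

\end{document}
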